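\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theorembodyfont{\rm}
\newtheorem{ex}{Example}
\def\qed{{\hfill $\square$}\medskip}
\def\iM{\mathcal M}
\def\iN{\mathcal N}
\def\iA{\mathcal A}
\def\iB{\mathcal B}
\def\iE{\mathcal E}
\def\iH{\mathcal H}
\def\iJ{\mathcal J}
\def\iP{\mathcal P}
\def\iS{\mathcal S}
\def\vfi{\varphi}
\def\eps{\varepsilon}
\def\bbbc{{\mathbb C}}
\def\bbbr{{\mathbb R}}
\def\Tr{\operatorname{Tr}}
\def\id{\operatorname{id}}
\def\ad{\operatorname{ad}}
\def\dist{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE The exact stability exponent\\[2mm] in the quantum factorization theorem}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
The factorization theorem of Jen\v cov\'a and Petz describes the families of
quantum states for which a subalgebra is sufficient. We prove a stable form of
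this theorem, with the best possible exponent, for every non-trivial finite
dimensional subalgebra of a von Neumann algebra. If restriction to the
subalgebra loses at most $\eps$ of information, then the family lies uniformly
within $C\eps^\kappa$ of a factorized family, where $C$ depends only on the
subalgebra. Let $n$ be the size of its largest matrix block. The optimal exponent
is $\kappa=1/(2n+4)$ if $n\ge2$ and this size occurs more than once, and
$\kappa=1/(2n+2)$ otherwise. Neither finite entropy nor modular invariance is
assumed. As an application, we determine the exact exponent for near equality in
the strong subadditivity of entropy.
\end{quote}

\begin{quote}
MSC: 46L53, 81P45, 62B05.
\end{quote}

\begin{quote}
{\it Key words: sufficient subalgebra, factorization theorem, stability,
conditional expectation, relative entropy, quantum Markov state}
\end{quote}

\section{Introduction and preliminaries}

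A statistical model for a quantum system is a family
$\iS=\{\vfi_\theta:\theta\in\Theta\}$ of normal states on a von Neumann algebra
$\iM$. An observer who has access only to a subalgebra $\iM_0$ sees the
restrictions of these states. Usually some information about $\theta$ is lost in
this way. If none is lost, then $\iM_0$ is called {\bf sufficient}.

In classical statistics sufficiency is recognized by the Fisher--Neyman
criterion. A non-commutative version is the main result of Jen\v cov\'a and Petz
\cite{JP}. They assume that $\iS$ is dominated by a faithful state $\omega$ of
finite entropy and that $\iM_0$ is invariant under the modular group of $\omega$.
Then $\iM_0$ is sufficient if and only if the densities factorize as
$D_\theta=D_{\theta,0}R$, where $D_{\theta,0}$ is the density of
$\vfi_\theta|\iM_0$, and $R$ commutes with $\iM_0$ and does not depend on
$\theta$. Related structure theorems are in \cite{KI,HJPW,MP}. The exact theory was
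developed further in \cite{JP2,Ku} and, for positive maps, in \cite{LW,JL}.

We ask how well the states factorize when a little information is lost. Such
states can be approximately recovered from their restrictions \cite{FR,JRSWW}.
Being close to a factorized family is a stronger property. This has been studied
mostly for tripartite states, where any bound on the distance from the Markov
states must depend on the dimension \cite{ILW,CSW}. Salzmann, Bergh and Datta
\cite{SBD} obtained a bound by compactness and left its explicit form as an open
problem.

Let $\iM_0=\bigoplus_c M_{n_c}(\bbbc)$ be finite dimensional. Put
$m=\dim\iM_0$, $n=\max_c n_c$ and
\begin{equation}\label{E:L}
L=\begin{cases}
n+2 &\text{if $n\ge2$ and $n_c=n$ for at least two indices $c$,}\\
n+1 &\text{otherwise.}
\end{cases}
\end{equation}
We show that a loss $\eps$ forces factorization up to an error
$C\eps^{1/(2L)}$, and that this exponent is optimal for every $\iM_0\ne\bbbc$.
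The ambient algebra may be of any type and the family of any size.

The remainder of this section defines the loss and the error. Section 2 turns
the loss into an estimate for a derivation, and Section 3 develops a calculus for
the observables on which this derivation is small. The stable factorization
theorem is proved in Section 4. Exponential families showing its optimality are
constructed in Section 5, and Section 6 treats strong subadditivity. Two
elementary facts are proved in the Appendix.

As in \cite{JP}, all von Neumann algebras are assumed to admit a faithful normal
state. Subalgebras are self-adjoint and contain the unit $I$. The letter $C$
denotes constants that depend only on $\iM_0$. For the relative entropy
$S(\cdot,\cdot)$ and its standard properties we refer to \cite{OP}.

For a finitely supported probability distribution $p$ on $\Theta$, put
$\vfi_p=\sum p_\theta\vfi_\theta$. The {\bf information loss} is
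\begin{equation}\label{E:loss}
\eps(\iS)=\sup_p\sum_\theta p_\theta\big[S(\vfi_\theta,\vfi_p)
-S(\vfi_\theta|\iM_0,\vfi_p|\iM_0)\big].
\end{equation}
It vanishes when $\iM_0$ is sufficient. Donald's identity
$\sum p_\theta S(\vfi_\theta,\omega)=\sum p_\theta S(\vfi_\theta,\vfi_p)
+S(\vfi_p,\omega)$ and monotonicity give
\begin{equation}\label{E:donald}
\eps(\iS)\le\sup_\theta\big[S(\vfi_\theta,\omega)
-S(\vfi_\theta|\iM_0,\omega|\iM_0)\big]
\end{equation}
for every normal state $\omega$ for which the terms are finite.

Let $\iE$ be the set of normal conditional expectations, not necessarily
faithful, of $\iM$ onto subalgebras $\iN\subset\iM_0$. If $e^k_{ij}$ are matrix
units of $\iN$, then such a map has the form
\begin{equation}\label{E:ce}
E(a)=\sum_{k,i,j}\tau_k(e^k_{1i}\,a\,e^k_{j1})\,e^k_{ij},
\end{equation}
where $\tau_k$ is a normal state of $e^k_{11}\iM e^k_{11}$. The family
$\{\vfi_\theta\circ E\}$ is called {\bf factorized}. Indeed, suppose that $\iM$
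has a faithful normal semifinite trace and that $\tau_k$ has density $T_k$. Then
$\vfi_\theta\circ E$ has density
\begin{equation}\label{E:fact}
D_{\theta,\iN}R,\qquad
D_{\theta,\iN}=\sum_{k,i,j}\vfi_\theta(e^k_{ij})e^k_{ji},\qquad
R=\sum_{k,i}e^k_{i1}T_ke^k_{1i}.
\end{equation}
Here $D_{\theta,\iN}$ is the density of $\vfi_\theta|\iN$ for the canonical trace
of $\iN$, and $R$ commutes with $\iN$. The {\bf factorization error} is
$$
\dist(\iS)=\inf_{E\in\iE}\ \sup_\theta\|\vfi_\theta-\vfi_\theta\circ E\|.
$$

\begin{ex}
Assume that $\iM_0$ is invariant under the modular group of a faithful state
$\omega$, as is always the case for commutative $\iM$. Let $E$ be the
$\omega$-preserving conditional expectation onto $\iM_0$. The bracket in
(\ref{E:donald}) equals $S(\vfi_\theta,\vfi_\theta\circ E)$, see \cite{OP}. By
Pinsker's inequality, it is at least
$\frac12\|\vfi_\theta-\vfi_\theta\circ E\|^2$, so stability is immediate. Without
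invariance, the subalgebra $\iN$ has to be constructed. \qed
\end{ex}

It is useful to allow a quantum parameter. Let $\iH_A$ be a finite dimensional
Hilbert space, $\rho$ a normal state of $B(\iH_A)\otimes\iM$ and $\omega$ its
restriction to $\iM$. With $\tilde\omega=\Tr\otimes\,\omega$, put
\begin{align*}
\eps(\rho)&=S(\rho,\tilde\omega)-S\big(\rho|B(\iH_A)\otimes\iM_0,\,
\tilde\omega|B(\iH_A)\otimes\iM_0\big),\\
\dist(\rho)&=\inf_{E\in\iE}\|\rho-\rho\circ(\id\otimes E)\|.
\end{align*}
Both entropies are finite, because $\rho\le(\dim\iH_A)\,\tilde\omega$. For the
block diagonal state $\rho=\bigoplus p_\theta\vfi_\theta$, the quantity
$\eps(\rho)$ is the sum in (\ref{E:loss}), and the norm above is
$\sum p_\theta\|\vfi_\theta-\vfi_\theta\circ E\|$.

\section{Almost sufficient subalgebras}

In this section $\rho$ is faithful. We use the standard forms of $\iM$ and
$B(\iH_A)\otimes\iM$ in bimodule notation, so $\xi^*$ is the image of $\xi$ under
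the modular conjugation and $\xi y=(y^*\xi^*)^*$. Let $\Omega$ and $\Xi$ be the
vectors of $\omega$ and $\rho$ in the positive cones. The vector
$I\otimes\Omega$ of $\tilde\omega$ is also written as $\Omega$.

Let $h^2$, with $h>0$, be the density of $\omega|\iM_0$ for the canonical trace,
and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm for this trace. Thus
$\|x\Omega\|=\|xh\|_2$ for $x\in\iM_0$. Set
$$
\sigma_t(x)=h^{2it}xh^{-2it},\qquad x^\flat=h^{-1}xh,\qquad
x^\sharp=hx^*h^{-1},\qquad \partial(x)=x\Omega-\Omega x^\flat .
$$
Then
\begin{equation}\label{E:der}
\partial(xy)=x\,\partial(y)+\partial(x)\,y^\flat,\qquad
\partial(x^\sharp)=x^\sharp\Omega-\Omega x^*=-\partial(x)^*.
\end{equation}
The {\bf defect} is the following seminorm on $\iM_0$:
$$
\ell(x)=\sup_{t\in\bbbr}e^{-\pi|t|}\,\|\partial(\sigma_t(x))\|.
$$

\begin{lemma}\label{L:data}
There are at most $m$ elements $x_\alpha\in\iM_0$ and Hilbert--Schmidt orthonormal
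operators $b_\alpha\in B(\iH_A)$ such that $\|x_\alpha\|\le1$,
$\|x_\alpha^\flat\|\le1$ and
$$
\ell(x_\alpha)\le C\eps(\rho)^{1/2},\qquad
\Big\|\Xi-\sum_\alpha b_\alpha\otimes x_\alpha\Omega\Big\|\le C\eps(\rho)^{1/2}.
$$
\end{lemma}

The first part of the proof is a known interpolation argument, see
\cite{JRSWW,FHSW,Ya}. The function $\Gamma$ is taken from \cite{FHSW}.

\medskip
{\it Proof.} Let $\Delta$ be the relative modular operator of $\tilde\omega$ and
$\rho$, and let $u_t=[D\tilde\omega,D\rho]_t$. We use the standard identities
$$
\Delta^{1/2}x\Xi=\Omega x,\qquad \Delta^{it}\Xi=u_t\Xi,\qquad
\Delta_{\tilde\omega}^{it}\Xi=u_t\Xi u_t^* .
$$
Let $D_0$ be the density of $\rho|B(\iH_A)\otimes\iM_0$, so that
$\Tr_AD_0=h^2$. Put $a_z=h^{-2z}D_0^z$ and $\Gamma(z)=\Delta^za_z\Xi$. This
function is bounded and continuous on the strip $0\le\operatorname{Re}z\le1/2$ and
analytic inside. Its boundary values
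$$
\Gamma(it)=\Delta^{it}(a_{it}\Xi),\qquad
\Gamma(\tfrac12+it)=\Delta^{it}(\Omega a_{1/2+it})
$$
are unit vectors. Hence the harmonic function
$f(z)=1-\operatorname{Re}\langle\Xi,\Gamma(z)\rangle$ equals
$\frac12\|\Gamma(z)-\Xi\|^2$ on the boundary. As $s\downarrow0$,
$$
\frac{f(s)}s=\frac{1-\langle\Xi,\Delta^s\Xi\rangle}s
-\operatorname{Re}\Big\langle\Delta^s\Xi,\frac{a_s-I}s\,\Xi\Big\rangle
\longrightarrow\eps(\rho).
$$
The Poisson kernels of the two boundary lines at the point $s$ are
$\sin2\pi s/(\cosh2\pi t\mp\cos2\pi s)$. Both are at least
$\sin 2\pi s/(1+\cosh2\pi t)$. Therefore
\begin{equation}\label{E:poisson}
\pi\int_\bbbr\frac{\|\Gamma(it)-\Xi\|^2+\|\Gamma(\frac12+it)-\Xi\|^2}
{1+\cosh2\pi t}\,dt\le\eps(\rho).
\end{equation}

Put $X=D_0^{1/2}h^{-1}$ and
$G(t)=\sigma_t(X)\Omega-\Delta_{\tilde\omega}^{it}\Xi$. We have
$$
G(-t)^*=(\Omega a_{1/2+it}-u_{-t}\Xi)\,a_{it}^*
+u_{-t}\,(a_{it}\Xi-u_{-t}\Xi)^*,
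$$
so $\|G(-t)\|\le\|\Gamma(\frac12+it)-\Xi\|+\|\Gamma(it)-\Xi\|$. Next we claim that
\begin{equation}\label{E:point}
\|G(t)\|^2\le(m+1)\int_{t-1}^{t+1}\|G(s)\|^2\,ds .
\end{equation}
If $\log\Delta_{\tilde\omega}$ has an orthonormal eigenbasis, then every coordinate
of $G$ is an exponential sum with at most $m+1$ frequencies. In this case
(\ref{E:point}) follows from inequality (\ref{E:nik}) of the Appendix. In general,
approximate $\log\Delta_{\tilde\omega}$ uniformly by step functions of itself and
pass to the limit.

From (\ref{E:poisson}) and (\ref{E:point}) we get
$\|G(t)\|\le Ce^{\pi|t|}\eps(\rho)^{1/2}$. The Schmidt decomposition over $\bbbr$
gives $D_0^{1/2}=\sum b_\alpha\otimes x_\alpha h$ with at most $m$ terms, where
$b_\alpha$ and $x_\alpha h$ are self-adjoint and the $b_\alpha$ are orthonormal.
Thus $x_\alpha^\flat=x_\alpha^*$, and $\Tr_AD_0=h^2$ gives
$\sum x_\alpha^*x_\alpha=I$. The required estimates follow from
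$$
\sum b_\alpha\otimes\partial(\sigma_t(x_\alpha))=G(t)-G(t)^*,\qquad
\sum b_\alpha\otimes x_\alpha\Omega-\Xi=G(0).
$$
\qed

\section{Observables of small defect}

The eigenvalues of $h$ may have very different sizes. To handle this, we work with
sequences. Fix $\iM_0$. Suppose that for each $\nu\in\mathbb N$ we are given $\iM$,
$\iH_A$ and $\rho$ as in Section 2, and a number $\eta_\nu>0$, with
$\eta_\nu\to0$. Operators, vectors and scalars are now sequences, and the index
$\nu$ is suppressed.

Equalities, limits and the symbols $O$, $o$, $\asymp$ are understood along a fixed
free ultrafilter. Thus bounded sequences in $\iM_0$ converge, and bounded integers
may be regarded as constants. For positive $s,t$, either $s=O(t)$ or $t=o(s)$. We
write $s\sim t$ if $s/t\to1$.

Write $h=\sum h_af_a$ with orthogonal minimal projections $f_a$ of $\iM_0$. An
element $x\in\iM_0$ is {\bf homogeneous of degree} $\lambda>0$ if $f_axf_b=0$
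unless $h_a/h_b\sim\lambda$. Every element is a sum of finitely many homogeneous
components. Degrees multiply under products and are inverted under adjoints. If
$x$ has degree $\lambda$, then
\begin{equation}\label{E:hom}
\lambda x^\flat=x+o(\|x\|),\qquad \|x^*h\|_2\asymp\lambda\|xh\|_2 .
\end{equation}

Choose a representative $\mu\le1$ of each $\sim$-class of eigenvalues of $h$ and
call it a {\bf level}. Put $\pi_\mu=\sum_{h_a\sim\mu}f_a$. The elements of degree
1 are those commuting with all $\pi_\mu$, and for every $x$,
\begin{equation}\label{E:level}
\|xh\|_2\asymp\max_\mu\ \mu\,\|x\pi_\mu\|.
\end{equation}

\begin{lemma}\label{L:rules}
The defect has the following properties.
\begin{enumerate}
\item[(i)] $\ell(I)=0$, $\ell(x^\sharp)=\ell(x)$ and
$\ell(xy)\le\|x\|\ell(y)+\ell(x)\|y^\flat\|$. If $y$ is invertible, then
$\ell(y^{-1})\le\|y^{-1}\|\,\ell(y)\,\|(y^{-1})^\flat\|$.
\item[(ii)] Each homogeneous component of $x$ has defect $O(\ell(x))$. If $x$ has
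degree $\lambda$, then $\ell(x^*)=O(\lambda\ell(x))$.
\item[(iii)] Let $y=y^*=O(1)$ have degree 1, and let $\phi$ be holomorphic near the
limits of its eigenvalues. Then $\ell(\phi(y))=O(\ell(y))$.
\item[(iv)] Let $z$ be homogeneous, $s>0$ and $R_s=s^2(s^2+z^*z)^{-1}$. Then
$\ell(R_s)=O(\ell(z)/s)$ and $\ell(zR_s)=O(\ell(z))$.
\end{enumerate}
\end{lemma}

{\it Proof.} Part (i) follows from (\ref{E:der}). In (iii), $\phi(y)$ is a
polynomial in $y$ of bounded degree with bounded coefficients, by the Appendix.
Since $y^\flat=O(1)$, part (i) applies.

For (ii), put $\xi_{ab}=\log(h_a/(\lambda h_b))$. Let $T$ and $T'$ be the maps on
$\iM_0$ which multiply $f_axf_b$ by $\exp(-\xi_{ab}^2)$ and by
$\exp(\xi_{ab}-\xi_{ab}^2)$, respectively. By Fourier inversion, each has the form
$\int k(t)\lambda^{-2it}\sigma_t\,dt$ with a fixed function $k$ of Gaussian decay.
Since $\ell(\sigma_t(x))\le e^{\pi|t|}\ell(x)$, both maps are uniformly bounded for
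$\ell$.

The eigenvalue $\exp(-\xi_{ab}^2)$ of $T$ tends to 1 exactly when
$h_a/h_b\sim\lambda$. Take $\phi(t)=1/t$ near 1 and $\phi=0$ near the other limits
of eigenvalues. By the Appendix, $\phi(T)$ is uniformly bounded for $\ell$. Now
$T\phi(T)x$ is the component of degree $\lambda$. If $x$ has degree $\lambda$,
then $\lambda T'\phi(T)x=hxh^{-1}=(x^*)^\sharp$. This proves (ii).

For (iv), let $z$ have degree $\lambda$. By (\ref{E:der}),
$$
\partial(R_s)=-s^{-2}\big[R_sz^*\,\partial(z)\,R_s^\flat
+R_s\,\partial(z^*)\,(zR_s)^\flat\big],\qquad
\partial(zR_s)=z\,\partial(R_s)+\partial(z)R_s^\flat .
$$
The same identities hold with $\sigma_t(z)$ in place of $z$. We have $\|R_s\|\le1$,
$\|zR_s\|\le s$ and $\|zR_sz^*\|\le s^2$. Moreover $R_s^\flat=O(1)$ and
$(zR_s)^\flat=O(s/\lambda)$ by (\ref{E:hom}), and $\ell(z^*)=O(\lambda\ell(z))$.
Both estimates follow. \qed

For $j\ge0$ define
\begin{align*}
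\iA&=\{x:\ \|x\|=O(1),\ \|x^\flat\|=O(1)\},\\
\iB_j&=\{x\in\iA:\ \ell(x)=O(\eta^{L-j})\},\\
\iJ&=\{x\in\iA:\ \|xh\|_2=O(\eta)\}.
\end{align*}
The $\iB_j$ form an increasing sequence of unital algebras inside the algebra
$\iA$. The set $\iJ$ is a two-sided ideal of $\iA$, because $xyh=xhy^\flat$. By
(\ref{E:hom}) and Lemma \ref{L:rules}, all these sets are closed under
$x\mapsto x^\sharp$, under taking homogeneous components, and under
$x\mapsto x^*/\lambda$ for $x$ of degree $\lambda$.

We write $x\equiv y$ if $x-y\in\iJ$. Let $\Pi$ be the sum of the $\pi_\mu$ with
$\eta=o(\mu)$. By (\ref{E:level}),
\begin{equation}\label{E:Pi}
\Pi\equiv I,\qquad\text{and}\qquad x\Pi=o(1)\quad\text{for }x\in\iJ.
\end{equation}

An {\bf atom} of $\iB_j$ is a non-zero projection of degree 1 in $\iB_j$ which is
minimal among such projections. Every projection of degree 1 in $\iB_j$ is a finite
sum of atoms.

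\begin{lemma}\label{L:scalar}
Let $r$ be an atom of $\iB_{j+1}$ and let $e\le r$ be a projection of degree 1. If
$z\in\iB_j$ and $[z,e]\equiv0$, then $ze\equiv ce$ for a bounded scalar $c$.
\end{lemma}

{\it Proof.} If $y\in\iB_{j+1}$ is self-adjoint of degree 1, then
\begin{equation}\label{E:atom}
ryr=c'r+o(1)
\end{equation}
for some scalar $c'$. Otherwise Lemma \ref{L:rules} (iii) would give a spectral
projection of $ryr$ that lies in $\iB_{j+1}$ and strictly between $0$ and $r$.

We may assume that $e\ne0$ and that $z$ is homogeneous, of degree $\lambda$. We shall
obtain $c=0$ when $\lambda\not\sim1$. Passing to $z^*/\lambda$ if necessary, we may
therefore assume $\lambda\ge1$.

Let $\mu_0$ be the highest level with $e\pi_{\mu_0}\ne0$. The operator $eze$ maps the
range of $e\pi_{\mu_0}$ into itself, and annihilates it if $\lambda\not\sim1$. Take a
unit eigenvector $\xi$ in this range, with eigenvalue $c$, and replace $z$ by $z-cI$.
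By (\ref{E:level}),
$$
\|z\xi\|=\|[z,e]\xi\|=O(\eta/\mu_0).
$$

Suppose that $eze\not\equiv0$. Then for some level $\mu\le\mu_0$ the number
$s=\|eze\pi_\mu\|$ satisfies $\eta/\mu=o(s)$. By Lemma \ref{L:rules} (iv),
$R=s^2(s^2+z^*z)^{-1}$ belongs to $\iB_{j+1}$. We have
$\langle\xi,(I-R)\xi\rangle\le\|z\xi\|^2/s^2=o(1)$, so (\ref{E:atom}) gives
$e(I-R)e=o(1)$. Consequently
$$
(I-R)e=o(1),\qquad \|zRe\|^2=s^2\|eR(I-R)e\|=o(s^2).
$$
Also $\|ez\pi_\mu\|\le s+O(\eta/\mu)=O(s)$. It follows that
$$
eze\pi_\mu=ezRe\pi_\mu+ez\pi_\mu(I-R)e=o(s),
$$
which contradicts the definition of $s$. \qed

A {\bf frame of size} $d$ is a list $v_1,\dots,v_d$ of homogeneous elements of
$\iM_0$, with degrees $\lambda_i=O(1)$, such that $v_1=p$ is a non-zero projection
and $v_i^*v_k=\delta_{ik}p$. We call $p$ its {\bf base} and $P=\sum v_iv_i^*$ its
{\bf support}. The $v_iv_k^*$ are matrix units, so $d\le n$.

The frame has {\bf order} $j$ if $\ell(v_i)=O(\eta^{L-j})$ for all $i$. In this case
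$v_i^*$, $\lambda_iv_i$ and $v_iv_i^*$ belong to $\iB_j$, although $v_i$ itself need
not belong to $\iA$. If $r\le p$ is a non-zero projection of degree 1 in $\iB_{j'}$,
where $j'\ge j$, then $(v_ir)$ is a frame of order $j'$.

The next lemma joins two frames whenever an observable links them. Cutting a spectrum
at its gaps is a familiar device for almost commuting matrices \cite{PS}, and matrix
algebras are built up step by step in \cite{Ki}. Here the essential point is that
joining costs only one power of $\eta$.

\begin{lemma}\label{L:join}
Let $(v_i)$ and $(v'_k)$ be frames of order $j$, with sizes $d,d'$ and orthogonal
supports $P,P'$. Suppose that $F\in\iA$ satisfies $FQ\equiv0$ whenever $Q$ is the
support of a frame of size $d+d'$ and order $j+1$. Then $FP'xP\equiv0$ for every
$x\in\iB_j$.
\end{lemma}

{\it Proof.} We begin with a truncated polar decomposition. Let $z\in\iB_j$ have
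degree $\lambda\le1$. Let $q$ be the spectral projection of $|z|$ for the eigenvalues
$s$ with $\eta=o(s)$, and put $u=z|z|^{-1}q$. This partial isometry has degree
$\lambda$, and
\begin{equation}\label{E:polar}
(I-uu^*)z=z(I-u^*u)=O(\eta).
\end{equation}
We can write $u=\sum_s s^{-1}zR_s\phi_s(R_s)$. Here $s$ runs over representatives of
the $\sim$-classes of the retained eigenvalues, and $\phi_s(t)$ equals
$(t-t^2)^{-1/2}$ near $1/2$ and vanishes near the other limits of eigenvalues of
$R_s$. By Lemma \ref{L:rules},
$$
\ell(u)=O(\eta^{L-j-1}),\qquad
\ell(u^*u)\le\ell(u)+\ell(u^*)\|u^\flat\|=O(\eta^{L-j-1}).
$$
If $u\ne0$, then $\eta=o(\|z\|)$ and $\|z\|\asymp\lambda\|z^\flat\|=O(\lambda)$.
Hence $\|u^\flat\|=O(1/\eta)$.

Now we may assume that $x$ is homogeneous. It is enough to show $Fy\equiv0$ for each
of the elements
$$
y=v'_kv_k'^*\,x\,v_iv_i^*=\lambda_i^{-1}v'_k\,z\,v_i^*\in\iA,
\qquad z=\lambda_iv_k'^*xv_i\in\iB_j .
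$$
Let $\lambda$ be the degree of $z$. If $\lambda\le1$, construct $u$ from $z$, put
$q'=uu^*$, and consider the list
$$
v_1u^*u,\dots,v_du^*u,\quad v'_1u,\dots,v'_{d'}u .
$$
If $\lambda>1$, construct $u$ from $z^*/\lambda$, put $q'=u^*u$, and interchange the
two frames in this list. When $u\ne0$, the list is a frame of size $d+d'$. It has
order $j+1$ by the estimates above and Lemma \ref{L:rules} (i). Let $Q$ be its
support, and let $Q=0$ when $u=0$.

In all cases $Qv'_kq'=v'_kq'$, and $\|(I-q')zh\|_2=O(\eta)$ by (\ref{E:polar}) and
(\ref{E:hom}). Therefore
$$
\|(I-Q)yh\|_2\le\lambda_i^{-1}\|(I-q')zh\|_2\,\|(v_i^*)^\flat\|=O(\eta).
$$
Thus $Fy\equiv FQy\equiv0$. \qed

\section{Factorization}

The following is our main result.

\begin{thm}\label{T:main}
Let $\iM_0$ be a finite dimensional subalgebra of $\iM$ and let $L$ be given by
(\ref{E:L}). Every family $\iS$ of normal states of $\iM$ satisfies
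$$
\dist(\iS)\le C\,\eps(\iS)^{1/(2L)},
$$
where $C$ depends only on the isomorphism class of $\iM_0$. In particular, if $\iM$
is semifinite, then there are a subalgebra $\iN\subset\iM_0$ and a positive operator
$R$ commuting with $\iN$ such that
$$
\|D_\theta-D_{\theta,\iN}R\|_1\le C\,\eps(\iS)^{1/(2L)}
\qquad\text{for all }\theta .
$$
\end{thm}

It will be deduced from the version with a quantum parameter.

\begin{prop}\label{P:main}
Every normal state $\rho$ of $B(\iH_A)\otimes\iM$ satisfies
$\dist(\rho)\le C\eps(\rho)^{1/(2L)}$.
\end{prop}

We first construct a decomposition of the identity modulo $\iJ$, in the setting of
Section 3. A frame of size $d\ge2$ is {\bf admissible} if it has order $d$. The only
admissible frame of size 1 is $(I)$, to which we assign order 0. Put
$$
\iP=\{Q\in\iB_{L-1}:\ Q\text{ has degree 1},\ Q\equiv Q^2\equiv Q^*\equiv Q^\sharp\}.
$$
For a projection $r$ below the base of a frame $(v_i)$, we write
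$\bar r=\sum v_irv_i^*$.

\begin{lemma}\label{L:decomp}
There are finitely many $Q_k\in\iP$ with $\sum Q_k\equiv I$ and $Q_kQ_l\equiv0$ for
$k\ne l$, which have the following property. For each $k$ there are an admissible
frame $(v^k_i)$, with order $j_k$ and base $p_k$, and an atom $r_k\le p_k$ of
$\iB_{j_k+1}$, such that
$$
Q_k\equiv Q_k\bar r_k\equiv\bar r_kQ_k,\qquad
[Q_k,x]\equiv0\quad(x\in\iB_{j_k}).
$$
\end{lemma}

{\it Proof.} We treat the sizes $d=n,n-1,\dots,1$ in turn. At stage $d$ we have an
element $F=F_d\in\iP$ such that
\begin{enumerate}
\item[(a)] $F$ commutes with $\iB_{d+1}$ modulo $\iJ$;
\item[(b)] $FQ\equiv0$ if $Q$ is the support of an admissible frame of size greater
than $d$.
\end{enumerate}
We start with $F_n=I$. Write $x\equiv_Fy$ for $Fx\equiv Fy$. By (a), this relation
respects products in $\iB_{d+1}$.

Consider an admissible frame $(v_i)$ of size $d$, with order $j$, base $p$ and support
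$P$. If $P\ne I$, then $j=d\ge2$ and $(I-P)$ is a frame of size 1 and order $d$.
Frames of size $d+1$ and order $d+1$ are admissible. Hence Lemma \ref{L:join}, used in
both directions, gives
\begin{equation}\label{E:P}
[P,x]\equiv_F0\qquad(x\in\iB_j).
\end{equation}

Decompose $p$ into atoms of $\iB_{j+1}$. Two distinct atoms $r,r'$ of this
decomposition give frames $(v_ir)$ and $(v_ir')$ of size $d$ and order $j+1$. Since
$j+2\le2d$, frames of size $2d$ and order $j+2$ are admissible. So Lemma \ref{L:join}
also gives
\begin{equation}\label{E:r}
\bar r'x\bar r\equiv_F0\qquad(x\in\iB_{j+1}).
\end{equation}
By (\ref{E:P}) and (\ref{E:r}), each $\bar r$ commutes with $\iB_j$ modulo $\equiv_F$.

Next we show that $P^\sharp\equiv_FP$ and $\bar r^\sharp\equiv_F\bar r$. The idempotents
$P$ and $P^\sharp$ commute modulo $\equiv_F$ by (\ref{E:P}), so $t=P-P^\sharp$ satisfies
$t(I-t^2)\equiv_F0$. By (\ref{E:hom}), $t=o(1)$. Thus $I-t^2$ is invertible in $\iA$,
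and $t\equiv_F0$. It follows that
$\bar r^\sharp=P^\sharp\bar r^\sharp P^\sharp\equiv_FP\bar r^\sharp P$. By (\ref{E:r}),
this element commutes with $\bar r$ modulo $\equiv_F$, and the same argument applies.

We also have $P,\bar r\in\iB_{L-1}$. Indeed, $j+1\le L-1$ unless $d=n\ge2$ and $L=n+1$.
In that case $\iM_0$ has only one block of size $n$. Then $p$ is a minimal projection of
$\iM_0$, and $\bar r=P\in\iB_n$. This is where the two cases of (\ref{E:L}) arise.

Now choose admissible frames of size $d$, with supports $P_1,P_2,\dots$, for as long as
it is possible to have
$$
T_a:=F(I-P_1)\cdots(I-P_{a-1})P_a\not\equiv0 .
$$
By (\ref{E:P}), the $T_a$ are mutually orthogonal idempotents modulo $\iJ$. By
(\ref{E:Pi}), the limits of the $T_a\Pi$ are mutually orthogonal idempotents of $\iM_0$.
None of them is zero: if $T_a\Pi=o(1)$, then $T_a(I-T_a\Pi)\equiv0$ implies
$T_a\equiv0$. So the selection stops after at most $m$ steps.

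Put $F_{d-1}=F\prod_a(I-P_a)$. If $d\ge2$, this element lies in $\iP$ and satisfies (a)
and (b) for $d-1$. If $d=1$, then $F_0\equiv0$. Finally $F_d-F_{d-1}=\sum T_a$, and
$T_a$ is the sum of the elements
$$
F(I-P_1)\cdots(I-P_{a-1})\,\bar r,
$$
where $r$ runs over the atoms chosen for the $a$-th frame. We take as the $Q_k$ all
these elements, from all stages. The commutation relations proved above give the stated
properties. \qed

{\it Proof of Proposition \ref{P:main}.} It suffices to treat faithful states. To see
this, mix $\rho$ with a small multiple of a faithful product state. The first term of
$\eps(\rho)$ is convex in $\rho$, and the second is continuous. Hence the upper limit of
the loss is at most $\eps(\rho)$, while $\dist$ is norm continuous.

If the proposition fails, there are faithful states $\rho_\nu$, possibly on different
algebras, with $\dist(\rho_\nu)>\nu\,\eps(\rho_\nu)^{1/(2L)}$. Put
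$\eta_\nu=\dist(\rho_\nu)/\nu$. Then $\eta\to0$ and $\eps(\rho)\le\eta^{2L}$. We obtain a
contradiction by proving $\dist(\rho)=O(\eta)$.

For vectors, write $\xi\approx\zeta$ if $\|\xi-\zeta\|=O(\eta)$. If $y\in\iJ$, then
$y\Omega\approx0$; if in addition $y$ has degree 1, then also $\Omega y\approx0$. By
(\ref{E:der}),
\begin{equation}\label{E:move}
\Omega y^*\approx y^\sharp\Omega\quad(y\in\iB_{L-1}),\qquad
\Omega Q\approx Q\Omega\quad(Q\in\iP).
\end{equation}

Take the objects of Lemma \ref{L:decomp}. The positive element
$y=r_kQ_k^*Q_kr_k\Pi$ satisfies $y\equiv y^2\equiv Q_kp_k$. Let $e_k$ be its spectral
projection for $[1/2,\infty)$. Since $(e_k-y)^2\le4(y-y^2)^2$, we have
$$
e_k\le r_k\Pi,\qquad e_k\equiv Q_kp_k\equiv p_kQ_k .
$$
Furthermore $v_i^{k*}Q_k\equiv Q_kv_i^{k*}\equiv e_kv_i^{k*}$. Multiplying on the left by
$v_i^k$ and summing over $i$, we get
$\bar e_k:=\sum_iv^k_ie_kv_i^{k*}\equiv Q_k$.

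We claim that for $x\in\iB_0$ there are scalars $c^k_{ii'}$ such that
\begin{equation}\label{E:entries}
e_kv_i^{k*}\,x\Omega\,v^l_{i'}e_l\approx\delta_{kl}\,c^k_{ii'}\,e_k\Omega e_k .
\end{equation}
For $k\ne l$ this follows from
$\bar e_kx\Omega\bar e_l\approx Q_kxQ_l\Omega\approx0$. For $k=l$ we drop the index $k$.
By (\ref{E:move}),
$$
\Omega v_{i'}\approx(v_{i'}^*)^\sharp\Omega p,\qquad \Omega p\approx p^\sharp\Omega p .
$$
The element $t=I+p-p^\sharp=I+o(1)$ is invertible in $\iB_j$, and the second relation
gives $\Omega p\approx t^{-1}p\Omega p$. Hence
$$
v_i^*x\Omega v_{i'}\approx z\Omega p,\qquad
z=v_i^*\,x\,(v_{i'}^*)^\sharp\,t^{-1}p\in p\iB_jp .
$$
Since $e\equiv Qp$ commutes with $z$ modulo $\iJ$, Lemma \ref{L:scalar} gives
$ez\equiv ce$. This proves (\ref{E:entries}).

Next we make the ranges of the $v_i^ke_k$ exactly orthogonal. Let $k\ne l$ and
$y=v_i^{k*}v^l_{i'}$. Taking the adjoint if necessary, assume that the degree
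$\lambda^l_{i'}/\lambda^k_i$ of $y$ is at least 1. Then
$$
\ell(y)\le\ell(v^l_{i'})+O\big(\lambda_i^k\,\ell(v^k_i)/\lambda^l_{i'}\big),
$$
so $y\in\iB_{\max(j_k,j_l)}$. Thus $y$ commutes with $Q_k$ or with $Q_l$ modulo $\iJ$,
and $e_kye_l\equiv e_kQ_kyQ_le_l\equiv0$. Since $e_l\le\Pi$, (\ref{E:Pi}) gives
$e_kye_l=o(1)$.

Let $V$ be the row with entries $v_i^ke_k$. We have shown that $V^*V$ differs by $o(1)$
from the diagonal projection with entries $e_k$. This projection is therefore the support
of $V^*V$. Put $T=VV^*=\sum\bar e_k$ and $w_i^k=T^{-1/2}v_i^ke_k$, with the inverse taken
on the support. The $w_i^k$ are the entries of the polar part of $V$, so
$$
w_i^{k*}w^l_{i'}=\delta_{kl}\delta_{ii'}e_k,\qquad
T^{1/2}=\sum_{k,i}w_i^ke_kv_i^{k*}.
$$
Since $T\equiv I$, also $T^{1/2}\equiv I$. By (\ref{E:entries}), every $x\in\iB_0$
satisfies
\begin{equation}\label{E:vector}
x\Omega\approx T^{1/2}x\Omega T^{1/2}\approx
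\sum_{k,i,i'}c^k_{ii'}\,w_i^k\,\Omega\,w_{i'}^{k*}.
\end{equation}

Discard the indices with $e_k=0$. Put $e^k_{ii'}=w_i^kw_{i'}^{k*}$ and
$\Omega_k=w_1^k\Omega w_1^{k*}$. These matrix units, together with
$I-\sum e^k_{ii}$, span a subalgebra $\iN\subset\iM_0$. Define $E$ by (\ref{E:ce}),
taking for $\tau_k$ the normalized vector functional of $\Omega_k$. If $\Omega_k=0$, and on
the remaining block, take any normal state.

The elements $x_\alpha$ of Lemma \ref{L:data} belong to $\iB_0$. By that lemma and
(\ref{E:vector}), there are $B^k_{ii'}\in B(\iH_A)$ such that
$$
\Xi\approx\Xi':=\sum_{k,i,i'}B^k_{ii'}\otimes e^k_{i1}\Omega_ke^k_{1i'} .
$$
The vector functional $\rho'$ of $\Xi'$ is
$$
\rho'(b\otimes a)=\sum_{k,i,i',i''}\|\Omega_k\|^2\,
\Tr(B^{k*}_{ii''}\,b\,B^k_{i'i''})\,\tau_k(e^k_{1i}ae^k_{i'1}),
$$
so it is invariant under $\id\otimes E$. Therefore
$\dist(\rho)\le2\|\rho-\rho'\|=O(\eta)$. \qed

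{\it Proof of Theorem \ref{T:main}.} Fix $\delta>\eps(\iS)^{1/(2L)}$. Apply Proposition
\ref{P:main} with a uniform prior. For any $m+1$ or fewer states of $\iS$, it gives an
$E\in\iE$ which moves each of them by at most $C\delta$.

Choose states $\vfi_1,\dots,\vfi_q\in\iS$, $q\le m$, whose restrictions to $\iM_0$ form a
basis of the real span of all the restrictions. Choose them so that the absolute value of
their determinant is at least half of its supremum. By Cramer's rule, for every $\theta$
there are numbers $|c_i|\le2$ such that $\psi_\theta=\vfi_\theta-\sum c_i\vfi_i$ vanishes
on $\iM_0$.

Let $E_\theta$ be the expectation chosen for $\vfi_\theta,\vfi_1,\dots,\vfi_q$. Since
$\psi_\theta\circ E_\theta=0$, we get $\|\psi_\theta\|\le C\delta$. The expectation $E$
chosen for $\vfi_1,\dots,\vfi_q$ then satisfies
$$
\|\vfi_\theta-\vfi_\theta\circ E\|\le2\|\psi_\theta\|
+2\sum_i\|\vfi_i-\vfi_i\circ E\|\le C\delta
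$$
for every $\theta$. This proves the first assertion.

For $\eps(\iS)>0$ the second assertion follows from (\ref{E:fact}). For $\eps(\iS)=0$ we
must check that the infimum is attained. Take expectations whose errors tend to zero and
whose matrix units converge. If some $\vfi_\theta$ is non-zero on a limit projection
$e^k_{ii}$, then the states $\tau_k(e^k_{11}\cdot e^k_{11})$ converge in norm to
$\vfi_\theta(e^k_{i1}\cdot e^k_{1i})/\vfi_\theta(e^k_{ii})$. The other blocks are null for
all the states, and on them $\tau_k$ may be chosen arbitrarily. The resulting expectation
preserves every $\vfi_\theta$. \qed

{\it Remark.} The case $\eps(\iS)=0$ gives the exact factorization for finite dimensional
$\iM_0$. The proof above gives no numerical value for $C$.

\section{Exponential families}

The exponent in Theorem \ref{T:main} is attained by pairs of states from a quantum
exponential family. The examples are Gibbs states of a particle on a path at high
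temperature. They were suggested by the approximate Markov property of one dimensional
Gibbs states \cite{KB}.

\begin{thm}\label{T:sharp}
Let $\iM_0\ne\bbbc$ be finite dimensional. There are a finite dimensional algebra
$\iM\supset\iM_0$, a constant $c>0$ and pairs $\iS_s=\{\vfi_+,\vfi_-\}$ of states such that,
for all small $s>0$,
$$
\eps(\iS_s)\le Cs^{2L},\qquad \dist(\iS_s)\ge cs .
$$
Hence $1/(2L)$ cannot be replaced by a larger exponent in Theorem \ref{T:main}.
\end{thm}

{\it Proof.} We first treat three special algebras inside
$\iM=M_n(\bbbc)\otimes M_2(\bbbc)$. Let $\mathsf x,\mathsf z$ be the usual Pauli matrices and
$\mathcal D$ the algebra of diagonal $2\times2$ matrices. Put
$$
J=\sum_{i<n}(e_{i,i+1}+e_{i+1,i})\otimes I,\qquad Z=e_{nn}\otimes\mathsf z,
$$
and choose $H,X,Y$ as follows.
$$
\begin{array}{llllll}
 &\iM_0&H&X&Y&L\\ \hline
\text{(i)}\ \ n\ge2\quad&M_n(\bbbc)\otimes I\quad&J&e_{11}\otimes I\quad
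 &e_{nn}\otimes\mathsf x\quad&n+1\\
\text{(ii)}\ n\ge2&M_n(\bbbc)\otimes\mathcal D&J+Z\quad&e_{11}\otimes I
 &I\otimes\mathsf x&n+2\\
\text{(iii)}\ n=1&\mathcal D&0&\mathsf z&\mathsf x&2
\end{array}
$$
Let $\vfi_\pm$ have density proportional to $K_\pm=\exp s(H\pm X+Y)$. Let $E_0$ be the trace
preserving conditional expectation onto $\iM_0$. In each case $E_0K_\pm$ is obtained from
$K_\pm$ by averaging over the sign of $Y$.

We estimate the loss. Put $\Psi(K)=\Tr\big(K\log K-(E_0K)\log(E_0K)\big)$, which is
positively homogeneous. For the prior $p_\pm\propto\Tr K_\pm$, the sum in (\ref{E:loss})
equals $\Phi/\Tr(K_++K_-)$, where
$$
\Phi=\Psi(K_+)+\Psi(K_-)-2\Psi\big(\tfrac12(K_++K_-)\big).
$$
Since $p_\pm\to1/2$, (\ref{E:donald}) with $\omega=\vfi_p$ gives $\eps(\iS_s)\le C\Phi$.

Give each of the letters $J,X,Y,Z$ that occurs its own real coefficient in place of $s$.
Then $\Phi$ is analytic near the origin. The coefficient of a monomial is a linear
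combination of traces of words with the corresponding numbers of letters.

The function $\Phi$ is even in the coefficient of $X$, by interchanging $K_+$ and $K_-$. It
is even in that of $Y$, by conjugation with $I\otimes\mathsf z$. It vanishes when either
coefficient is zero. In case (ii) it is also even in the coefficient of $Z$, by conjugation
with $I\otimes\mathsf x$. It vanishes when that coefficient is zero, because $K_\pm$ are then
tensor products with a common second factor. So each monomial of $\Phi$ contains $X$ and $Y$
at least twice, and in case (ii) also $Z$.

Only $J$ changes the index in the first tensor factor, and it does so by one step. A word
containing letters supported at both $e_{11}$ and $e_{nn}$ therefore has trace zero, unless
$J$ occurs at least $2(n-1)$ times. The total degree of every monomial is thus at least
$2n+2$, $2n+4$ and $4$ in the three cases. Hence $\Phi\le Cs^{2L}$.

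Now suppose that $\dist(\iS_s)=o(s)$ along a sequence $s\to0$. Then there are subalgebras
$\iN\subset\iM_0$ and factorized densities $D'_\pm=D_{\pm,\iN}R$ within $o(s)$ of those of
$\vfi_\pm$. They are close to a positive multiple of $I$, so both factors are invertible. Put
$$
X_s=\frac{\log D'_+-\log D'_-}{2s}\in\iN,\qquad
B_s=\frac{\log D'_++\log D'_-}{2s}\in\iN+\iN'.
$$
Modulo scalars, $X_s\to X$ and $B_s\to H+Y$. The map $E_0$ fixes $\iN$ and sends $\iN'$ into
itself. Therefore $H_s=E_0B_s$ lies in $\iN+\iN'$, and $Y_s=B_s-E_0B_s$ lies in $\iN'$. It
follows that $[\ad_{H_s}^k(X_s),Y_s]=0$, and in the limit
$$
[\ad_H^k(X),Y]=0\qquad\text{for all }k\ge0 .
$$
This is false in each case. In (i), the $(n,1)$ block of $\ad_H^{n-1}(X)$ is $I$, while $Y$
is supported on the $(n,n)$ block. In (ii), the $(n,1)$ block of $\ad_H^n(X)$ is $\mathsf z$,
which does not commute with $\mathsf x$. In (iii), take $k=0$.

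A general $\iM_0\ne\bbbc$ is the direct sum of one of these three algebras, with the same
value of $L$, and a possibly zero algebra $\iM_1$. Add $\iM_1$ to $\iM$ as a direct summand
on which the states vanish. The loss is unchanged. The component of a factorized density in
the first summand is again a product of the kind just considered, so the lower bound
persists. \qed

{\it Remark.} For $\iM_0=\bigoplus_{n\ge2}M_n(\bbbc)$ the same examples exclude every bound
of the form $C\eps^\kappa$ with $\kappa>0$, even for states of finite entropy. Some
restriction on the subalgebra is therefore necessary in Theorem \ref{T:main}.

\section{Strong subadditivity of entropy}

Let $\rho$ be a state on a product $\iH_A\otimes\iH_B\otimes\iH_C$ of finite dimensional
spaces. The gap in strong subadditivity is the {\bf conditional mutual information}
$$
I(A:C|B)=S(\rho_{AB})+S(\rho_{BC})-S(\rho_B)-S(\rho_{ABC}).
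$$
By \cite{HJPW} it vanishes exactly on the {\bf Markov states}. These are the states of the form
\begin{equation}\label{E:markov}
\sum_kp_k\,D_k^L\otimes D_k^R,\qquad \iH_B=\bigoplus_k\iH_k^L\otimes\iH_k^R,
\end{equation}
where $(p_k)$ is a probability distribution and $D_k^L$, $D_k^R$ are densities on
$\iH_A\otimes\iH^L_k$ and $\iH_k^R\otimes\iH_C$, respectively.

\begin{thm}
Let $\dim\iH_B=n\ge2$. For every state $\rho$ there is a Markov state $\rho'$ with
$$
\|\rho-\rho'\|_1\le C_n\,I(A:C|B)^{1/(2n+2)},
$$
where $C_n$ does not depend on $\iH_A$ or $\iH_C$. For each $n$ the exponent is the largest
possible, even if $A$ and $C$ are classical bits.
\end{thm}

{\it Proof.} Take $\iM=B(\iH_B\otimes\iH_C)$ and $\iM_0=B(\iH_B)\otimes I$. Then $L=n+1$ and
$\eps(\rho)=I(A:C|B)$. By (\ref{E:ce}), the states (\ref{E:markov}) are exactly those invariant
under $\id\otimes E$ for some $E\in\iE$. The distance of $\rho$ from the Markov states
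therefore lies between $\frac12\dist(\rho)$ and $\dist(\rho)$. Proposition \ref{P:main} gives
the estimate; if the gap is zero, take $\rho'=\rho$.

For optimality, take $\rho=p_+\vfi_+\oplus p_-\vfi_-$ from case (i) of Theorem \ref{T:sharp}. It
is diagonal in $A$, and in the eigenbasis of $\mathsf x$ on $C$. Its gap is $O(s^{2n+2})$ and its
distance from the Markov states is at least a constant times $s$. \qed

This determines the exact power of the conditional mutual information in the problem of
\cite{SBD}. The growth of $C_n$ with $n$ is left open.

\section{Appendix}

\subsection*{Exponential sums}

Let $g$ be a linear combination of $q$ functions $e^{i\alpha t}$ with distinct real
frequencies $\alpha$. Then
\begin{equation}\label{E:nik}
|g(t)|^2\le q\int_{t-1}^{t+1}|g(s)|^2\,ds .
\end{equation}
Inequalities of this type are in \cite{BE}, and we recall the short argument. Let
$g_1,\dots,g_q$ be a basis of the span of these exponentials which is orthonormal in
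$L^2[0,1]$. There is $t_0\in[0,1]$ with $\sum|g_i(t_0)|^2\le q$. By the Cauchy--Schwarz
inequality, $|g(t_0)|^2\le q\int_0^1|g|^2$. The span is translation invariant, so
(\ref{E:nik}) follows.

\subsection*{Interpolation polynomials}

Let $t_1,\dots,t_q$ be convergent sequences of distinct numbers, whose limits may coincide. Let
$\phi$ be holomorphic in a neighbourhood of the limits. Then the polynomial of degree less than
$q$ which agrees with $\phi$ at the $t_i$ has bounded coefficients. Indeed, its coefficients in
Newton's form are
$$
\frac1{2\pi i}\oint\frac{\phi(\zeta)\,d\zeta}{(\zeta-t_1)\cdots(\zeta-t_k)},\qquad k\le q,
$$
where the contour is a fixed union of small circles around the limits.

\end{document}
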